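# A short proof of Foissy's rigidity theorem for double infinitesimal bialgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foissy proved that a connected double infinitesimal bialgebra over his operad $\mathbb P_\nearrow$ of planar forests is freely generated by its primitive elements. We prove this in about a page, over any field, directly from the axioms. The proof applies one leading-term lemma twice. It uses no antipode, pairing, trees or counting, and it quotes no earlier result. The description by planar forests and the cofreeness of these bialgebras follow from the same argument.

## 1. Introduction

### 1.1. The theorem

Let $K$ be any field. Algebras have no unit and coalgebras have no counit. A product acts on tensors through the adjacent factors: $x\circ(a\otimes b)=(x\circ a)\otimes b$ and $(a\otimes b)\circ y=a\otimes(b\circ y)$.

A *duplicial algebra*, called a $\mathbb P_\nearrow$-algebra in [F1], is a vector space with two products $xy=x\cdot y$ and $x*y$ such that

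$$(xy)z=x(yz),\qquad (x*y)*z=x*(y*z),\qquad (x*y)z=x*(yz).\tag{A}$$

A *duplicial coalgebra* is a vector space with two coproducts $\Delta,\delta$ such that

$$(\Delta\otimes \mathrm{id})\Delta=(\mathrm{id}\otimes\Delta)\Delta,\qquad (\delta\otimes \mathrm{id})\delta=(\mathrm{id}\otimes\delta)\delta,\qquad (\Delta\otimes \mathrm{id})\delta=(\mathrm{id}\otimes\delta)\Delta.\tag{C}$$

A *double bialgebra* is a space $A$ with both structures, such that

$$\begin{aligned}
\Delta(xy)&=x\otimes y+x\,\Delta(y)+\Delta(x)\,y, &\quad \Delta(x*y)&=x\otimes y+x*\Delta(y)+\Delta(x)*y,\\
\delta(xy)&=x\otimes y+x\,\delta(y)+\delta(x)\,y, &\quad \delta(x*y)&=x*\delta(y).
\end{aligned}\tag{B}$$

This is the double $\mathbb P_\nearrow$-infinitesimal bialgebra of [F1, Definition 41], where $*,\Delta,\delta$ are written $\nearrow,\tilde\Delta,\tilde\Delta_\nearrow$.

An *$n$-fold coproduct* is a map $A\to A^{\otimes(n+1)}$ obtained in $n$ steps, each applying $\Delta$ or $\delta$ to one tensor factor. Let $A_n$ be the common kernel of the $n$-fold coproducts. Then $0=A_0\subseteq A_1\subseteq\cdots$, and $A$ is called *connected* if $A=\bigcup_n A_n$. By definition, both coproducts send $A_{n+1}$ into $(A_n\otimes A)\cap(A\otimes A_n)$. That is,

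$$\Delta(A_{n+1}),\ \delta(A_{n+1})\subseteq A_n\otimes A_n.\tag{1}$$

Write $F(V)$ for the free duplicial algebra on a vector space $V$. It is spanned by *monomials*, meaning bracketed products of elements of $V$. The *length* of a monomial is its number of factors.

**Theorem** (Foissy [F1, Theorem 45]). *Let $A$ be a connected double bialgebra and let $P=\ker\Delta\cap\ker\delta$. The algebra morphism $\varphi:F(P)\to A$ extending the inclusion of $P$ is bijective. It is an isomorphism of double bialgebras, where $F(P)$ carries the unique double bialgebra structure whose coproducts vanish on $P$.*

### 1.2. Previous proofs

Foissy shows that $P$ generates $A$ by composing two antipodes, whose projector properties come from [F2], and then using a filtration. For injectivity he needs the double bialgebra structure of the free algebra and its primitive elements. These rest on earlier parts of [F1]:

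- the basis of planar forests, obtained by counting normal forms with generating series (Theorem 9);
- the combinatorics of left-admissible cuts (Lemma 20);
- the nondegenerate pairing of [F2] and its dual basis (Proposition 21, Lemma 23, Theorem 42).

The other known route is Loday's general rigidity theorem [L, Theorem 2.3.7], proved with a universal idempotent. Loday treats a triple of operads $(Dup,Dup,Vect)$ in [L, Chapter 5]. Livernet, Mesablishvili and Wisbauer [LMW] replace the idempotent by a comonadicity argument. Burgunder and Delcroix-Oger [BD] reduce the hypotheses, in characteristic zero. All three general theorems assume that a map from the free algebra to the cofree coalgebra is bijective. This has to be proved separately for each type of bialgebra.

### 1.3. What is new

The statement is Foissy's, and the contribution here is the proof. We solve the equations $\Delta a=z$, $\delta a=w$ for $a$ by cancelling leading terms. Existence of solutions gives the surjectivity of $\varphi$, and the uniqueness part of the same lemma gives its injectivity. No projector is constructed. No basis, dimension or coproduct of the free algebra needs to be known in advance.

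Several ingredients have precedents. Lemma 1 is an infinitesimal analogue of the fundamental theorem of Hopf modules [S, Theorem 4.1.1]. Its case $L=A$ is a form of the Loday–Ronco theorem [LR, Theorem 2.6]. Subtracting leading terms is a standard device, used for instance in [F3, Theorem 22]. Treating $\delta$ before $\Delta$ follows [F1]. The expression $(x*p)y$ below is the usual decomposition of a binary tree at its root. None of these results is used.

Section 2 is the whole proof. Section 3 derives the accompanying statements of [F1] and is not needed for the Theorem.

## 2. The proof

**Lemma 1.** *Let $A$ be a vector space with a product $\mu(x\otimes y)=xy$ and a coassociative coproduct $d$ such that*
$$d(xy)=x\otimes y+x\,d(y)+d(x)\,y .$$
*Suppose that $A$ is the union of subspaces $0=A_0\subseteq A_1\subseteq\cdots$ with $d(A_{n+1})\subseteq A_n\otimes A_n$. Put*
$$Z_d=\{z\in A\otimes A:\ (d\otimes\mathrm{id})z=(\mathrm{id}\otimes d)z\}.$$

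1. *If $L$ is a right ideal, then $d\mu$ maps $(L\cap\ker d)\otimes A$ bijectively onto $Z_d\cap(L\otimes A)$.*
2. *If $L$ is a left ideal, then $d\mu$ maps $A\otimes(L\cap\ker d)$ bijectively onto $Z_d\cap(A\otimes L)$.*

*Proof.* Part 2 is part 1 for the opposite product and coproduct, so we prove part 1. Put $L_0=L\cap\ker d$. For $l\in L_0$ we have $d(ly)=l\otimes y+l\,d(y)$. Hence

$$d\mu(u)\equiv u\pmod{L\otimes A_n}\qquad\text{for }u\in L_0\otimes A_{n+1}.\tag{2}$$

So $d\mu(L_0\otimes A)$ lies in $L\otimes A$. It lies in $Z_d$ by coassociativity.

If $u\in L_0\otimes A_{n+1}$ and $d\mu(u)=0$, then (2) gives $u\in L_0\otimes A_n$. Repeating this gives $u=0$, which proves injectivity.

Now let $z\in Z_d\cap(L\otimes A_{n+1})$. Modulo $L\otimes A_n$, write $z\equiv u=\sum l_i\otimes y_i$, with $l_i\in L$ and with $y_i\in A_{n+1}$ linearly independent modulo $A_n$. Then
$$\sum d(l_i)\otimes y_i\equiv(d\otimes\mathrm{id})z=(\mathrm{id}\otimes d)z\equiv0\pmod{A\otimes A\otimes A_n},$$
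so every $l_i$ lies in $L_0$. By (2), $z-d\mu(u)\in Z_d\cap(L\otimes A_n)$. Surjectivity follows by induction on $n$. ∎

For a duplicial algebra $A$, put $A_+=K1\oplus A$. The symbol $1$ stands for an absent factor: $1a=a1=1*a=a*1=a$.

**Lemma 2.** *Let $A$ be a connected double bialgebra and let $P=\ker\Delta\cap\ker\delta$.*

(a) *The map $\theta_A:A_+\otimes P\otimes A_+\to A$, $\ x\otimes p\otimes y\mapsto(x*p)y$, is injective.*

(b) *Given $z,w\in A\otimes A$, there is $a\in A$ with $\Delta a=z$ and $\delta a=w$ if and only if*
$$z\in Z_\Delta,\qquad w\in Z_\delta,\qquad(\Delta\otimes\mathrm{id})w=(\mathrm{id}\otimes\delta)z.\tag{3}$$

*Proof.* Put $Q=\ker\delta$. The rule $\delta(x*y)=x*\delta(y)$ shows that $Q$ is a left ideal for $*$. By (1), Lemma 1 applies to $(\cdot,\delta)$ with $L=A$, and to $(*,\Delta)$ with $L=Q$. It gives two bijections:

$$Q\otimes A\longrightarrow Z_\delta,\qquad q\otimes y\longmapsto\delta(qy),\tag{4}$$
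$$A\otimes P\longrightarrow Z_\Delta\cap(A\otimes Q),\qquad x\otimes p\longmapsto\Delta(x*p).\tag{5}$$

(a) The map $Q\otimes A_+\to A$, $q\otimes y\mapsto qy$, is injective. Indeed, suppose it kills $q\otimes1+u$ with $u\in Q\otimes A$. Applying $\delta$ gives $u=0$ by (4), and then $q=0$. In the same way, (5) shows that $A_+\otimes P\to Q$, $x\otimes p\mapsto x*p$, is injective. The map $\theta_A$ is the composite $A_+\otimes P\otimes A_+\to Q\otimes A_+\to A$.

(b) Conditions (3) are necessary by (C). Conversely, assume (3). By (4), $w=\delta b$ for some $b$. Subtracting $(\Delta b,\delta b)$ from $(z,w)$, we may assume $w=0$. Then (3) says that $z\in Z_\Delta\cap(A\otimes Q)$. By (5), $z=\Delta a$ for some $a\in A*P\subseteq Q$, and this $a$ is a solution. ∎

### Proof of the Theorem

**Surjectivity.** Let $B$ be the image of $\varphi$, that is, the subalgebra generated by $P$. By (B), the elements $b\in B$ with $\Delta b,\delta b\in B\otimes B$ form a subalgebra. It contains $P$, so it equals $B$. Thus $B$ is itself a connected double bialgebra.

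Suppose $A_n\subseteq B$, which holds for $n=0$, and let $a\in A_{n+1}$. The tensors $\Delta a$ and $\delta a$ lie in $B\otimes B$ by (1), and they satisfy (3). Lemma 2(b), applied to $B$, gives $b\in B$ with the same two coproducts as $a$. Then $a-b\in P\subseteq B$, so $a\in B$. By induction, $B=A$.

**Injectivity.** Put $F=F(P)$. Every monomial of length $n+1$ equals $(x*p)y$, where $p\in P$ and $x,y$ are monomials or $1$, of total length $n$. This follows by induction on the length, because (A) gives

$$\big((x*p)y\big)\,v=(x*p)(yv),\qquad v*\big((x*p)y\big)=\big((v*x)*p\big)y.\tag{6}$$

Let $F_n$ be the span of the monomials of length at most $n$. Suppose $\varphi$ is injective on $F_n$, which holds for $F_0=0$. Setting $\varphi(1)=1$ gives an injection of $G=K1\oplus F_n$ into $A_+$.

Every $f\in F_{n+1}$ has the form $\sum(x_i*p_i)y_i$ with $u=\sum x_i\otimes p_i\otimes y_i\in G\otimes P\otimes G$. Then
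$$\varphi(f)=\theta_A\big((\varphi\otimes\mathrm{id}\otimes\varphi)(u)\big).$$
Both maps on the right are injective, $\theta_A$ by Lemma 2(a). So $\varphi(f)=0$ forces $u=0$, and hence $f=0$. By induction, $\varphi$ is injective.

**Coproducts.** Transport $\Delta$ and $\delta$ to $F$ along $\varphi$. This makes $F$ a double bialgebra whose coproducts vanish on $P$, and it makes $\varphi$ an isomorphism of double bialgebras. There is only one such structure, since (B) determines the coproducts from their values on generators. ∎

## 3. Complements

Foissy also states his theorem in terms of decorated planar forests, and as the assertion that a triple of operads is good [F1, Corollary 46]. The latter says that being connected, being free on the primitives and being cofree on the primitives are equivalent. We prove these forms too.

### 3.1. Cofreeness

**Proposition 3.** *Let $A$ be a connected double bialgebra and let $\pi:A\to P$ be any linear projection onto $P$. For every connected duplicial coalgebra $C$ and every linear map $f:C\to P$, there is a unique coalgebra morphism $g:C\to A$ with $\pi g=f$.*

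*Proof.* Suppose $g$ has been constructed on the subcoalgebra $C_n$, and let $c\in C_{n+1}$. The tensors $z=(g\otimes g)\Delta c$ and $w=(g\otimes g)\delta c$ are defined, by (1). They satisfy (3), because $C$ satisfies (C) and $g$ is a morphism on $C_n$.

By Lemma 2(b), the solutions of $\Delta a=z$, $\delta a=w$ form a coset of $P$. Exactly one of them satisfies $\pi a=f(c)$, and $g(c)$ must be that one. This uniqueness also shows that the resulting map on $C_{n+1}$ is linear and extends the map on $C_n$. ∎

### 3.2. Free algebras are connected double bialgebras

**Proposition 4.** *The coproducts of any duplicial coalgebra $C$ extend uniquely to a double bialgebra structure on $F(C)$. If they are zero, then $F(C)$ is connected and its space of primitive elements is $C$.*

*Proof.* Put $F=F(C)$. The four rules (B) read
$$D(x\circ y)=x\circ Dy+\varepsilon(D,\circ)\,(Dx\circ y+x\otimes y),$$
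where $\varepsilon(\delta,*)=0$ and the other three values of $\varepsilon$ are $1$.

Fix $D\in\{\Delta,\delta\}$ and write $\varepsilon_\circ=\varepsilon(D,\circ)$. Define two products on $F\oplus(F\otimes F)$ by
$$(x,u)\circ(y,v)=\big(x\circ y,\ x\circ v+\varepsilon_\circ(u\circ y+x\otimes y)\big).$$
Each relation in (A) has the form $(x\circ y)\bullet z=x\circ(y\bullet z)$, with $\varepsilon_\circ\varepsilon_\bullet=\varepsilon_\circ$. Evaluated on $(x,u),(y,v),(z,w)$, both sides therefore have second component
$$(x\circ y)\bullet w+\varepsilon_\bullet\big(x\circ v\bullet z+(x\circ y)\otimes z\big)+\varepsilon_\circ\big(u\circ(y\bullet z)+x\otimes(y\bullet z)\big).$$
So $F\oplus(F\otimes F)$ is a duplicial algebra. The map $c\mapsto(c,Dc)$ on $C$ extends to an algebra morphism $x\mapsto(x,Dx)$ on $F$. This defines the unique extension of $D$ satisfying (B).

Each relation in (C) has the form $R=0$, where $R=(D\otimes\mathrm{id})E-(\mathrm{id}\otimes E)D$. For either product $\circ$, the numbers $\alpha=\varepsilon(D,\circ)$ and $\beta=\varepsilon(E,\circ)$ satisfy $\alpha\beta=\beta$. Expand $R(x\circ y)$ using (B). The terms $\alpha(x\otimes Ey+Dx\circ Ey)+\beta\,Dx\otimes y$ occur in both halves and cancel, leaving
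$$R(x\circ y)=x\circ R(y)+\beta\,R(x)\circ y.$$
Since $R$ vanishes on $C$, it vanishes on $F$.

If the coproducts of $C$ are zero, their extensions preserve total length. So $F$ is connected. Let $P\supseteq C$ be its space of primitive elements. The composite $F(C)\to F(P)\to F(C)$ is the identity, and its second arrow is bijective by the Theorem. Hence the first arrow is bijective. In length one this says that $C=P$. ∎

The Theorem and Propositions 3 and 4 together give [F1, Corollary 46].

### 3.3. Planar forests

Choose a basis of $V$. Let $M$ be the span of the nonempty planar rooted forests with vertices decorated by that basis, and write $1$ for the empty forest. Let $XY$ be concatenation. Let $X*Y$ be obtained by grafting the roots of $X$ on the leftmost leaf of $Y$. Relations (A) hold because the leftmost leaf of $YZ$, and also of $Y*Z$, is that of $Y$.

Every nonempty forest is uniquely of the form $(X*p)Y$. Here $p$ is the root of the first tree, $X$ is the forest above that root, and $Y$ consists of the remaining trees. So $V$ generates $M$, and $\theta_M:M_+\otimes V\otimes M_+\to M$ is bijective. The injectivity step of Section 2 used only (A) and the injectivity of $\theta$. Therefore $M\cong F(V)$.

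By (B), the coproducts on $M$ that vanish on $V$ satisfy
$$\begin{aligned}
\delta\big((X*p)Y\big)&=(X*p)\otimes Y+(X*p)\,\delta(Y),\\
\Delta\big((X*p)Y\big)&=(\Delta(X)*p)Y+X\otimes pY+(X*p)\otimes Y+(X*p)\,\Delta(Y).
\end{aligned}$$
Terms with an empty tensor factor, or with a coproduct of the empty forest, are omitted.

By induction, $\delta$ is deconcatenation. Order the vertices of $(X*p)Y$ recursively: first $X$, then $p$, then $Y$. By induction again, $\Delta$ is the sum over all splittings of the vertices into a nonempty initial segment and a nonempty final segment. These are Foissy's left-admissible cuts. Thus every connected double bialgebra is isomorphic to a decorated version of his bialgebra of planar forests.

The same freeness argument applies to Foissy's second operad $\mathbb P_\searrow$. There $X\searrow Y$ grafts $X$ on the left of the first root of $Y$, and the middle relation of (A) becomes $x\searrow(y\searrow z)=(xy)\searrow z$. One replaces $*$ by $\searrow$, and the second identity of (6) by
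$$v\searrow\big((x\searrow p)y\big)=\big((vx)\searrow p\big)y.$$
Taking $\dim V=1$ gives the forest bases of both operads [F1, Theorem 9] without any counting.

### 3.4. The meaning of connectedness

We have read "every iterated coproduct" in [F1, Definition 44] as including composites that mix $\Delta$ and $\delta$. This loses nothing, because the statement is false if only the iterates of $\Delta$ alone and of $\delta$ alone are required to vanish.

To see this, let $C$ have basis $p,s,t$, with $\Delta s=t\otimes p$, $\delta t=p\otimes s$, and all other coproducts of basis elements zero. Both sides of each relation in (C) vanish. So $F(C)$ is a double bialgebra by Proposition 4.

Give $(p,s,t)$ the degrees $(1,2,1)$. Then $\Delta$ preserves total degree, so each element is killed by a high enough iterate of $\Delta$. The degrees $(1,1,2)$ show the same for $\delta$. However, $(\delta\otimes\mathrm{id})\Delta s=p\otimes s\otimes p$, so for every $n$ some $n$-fold coproduct is nonzero on $s$. By Proposition 4, $F(C)$ is therefore not isomorphic to a free double bialgebra on primitive generators.

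## References

[BD] E. Burgunder and B. Delcroix-Oger, *Confluence laws and Hopf-Borel type theorem for operads*, arXiv:1701.01323.

[F1] L. Foissy, *The infinitesimal Hopf algebra and the operads of planar forests*, arXiv:0901.2202. Numbering refers to the arXiv text.

[F2] L. Foissy, *The infinitesimal Hopf algebra and the poset of planar forests*, J. Algebraic Combin. 30 (2009), 277–309.

[F3] L. Foissy, *Ordered forests and parking functions*, arXiv:1007.1547.

[L] J.-L. Loday, *Generalized bialgebras and triples of operads*, Astérisque 320 (2008); arXiv:math/0611885.

[LMW] M. Livernet, B. Mesablishvili and R. Wisbauer, *Generalised bialgebras and entwined monads and comonads*, arXiv:1403.4126.

[LR] J.-L. Loday and M. Ronco, *On the structure of cofree Hopf algebras*, J. Reine Angew. Math. 592 (2006), 123–155.

[S] M. E. Sweedler, *Hopf Algebras*, Benjamin, New York, 1969.
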